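\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\ad}{\operatorname{ad}}
\title{On the operator classifying Calogero polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Calogero polynomials of degree $k$, which generate the $sl(2,\R)$
multiplets of the $N$--particle rational Calogero model, form a space whose
dimension grows like $k^{N-3}$. We show that a single self--adjoint
differential operator commuting with $sl(2,\R)$ removes this degeneracy in all
degrees. Two such operators are constructed for every $N$: (i)~one of order
four, the lowest order possible, for any transcendental coupling, (ii)~one of
order at most $N(N-1)+2$ for any nonnegative coupling.
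\end{abstract}

\section{Introduction}

The Calogero model \cite{Cal} has more integrals of motion than degrees of
freedom \cite{Woj}, and its energy levels are highly degenerate. To specify a
basis of wave functions one must therefore say which operators are diagonalized
together with the hamiltonian. For the Hi--Jack basis they are known
\cite{UW}. We shall find them for the basis adapted to the $sl(2,\R)$
dynamical symmetry.

Let $N\ge4$ and $a\ge0$. We consider the relative motion for
\begin{equation}
H=\frac12\sum_i(p_i^2+\omega^2x_i^2)+\sum_{i<j}\frac{a(a-1)}{(x_i-x_j)^2},
\end{equation}
so all functions live on the hyperplane $V=\{\sum_ix_i=0\}$. Let $\nabla$ be
the gradient on $V$ and put
\[
s_j=\sum_ix_i^j,\quad r^2=s_2,\quad \Delta=\prod_{i<j}(x_i-x_j),\quad
D=\frac{N(N-1)}2,\quad \cE=x\cdot\nabla .
\]
Conjugation by the ground state $\Psi_0=|\Delta|^ae^{-\omega r^2/2}$ turns
$H$, up to a constant, into $\tilde H=\omega\cE-\frac12O_L$, where
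\begin{equation}\label{OL}
O_L=\nabla^2+a\xi,\qquad
\xi=\sum_{i\ne j}\frac1{x_i-x_j}\Big(\frac\p{\p x_i}-\frac\p{\p x_j}\Big).
\end{equation}
Set $b_k=k+\frac12(N-3)+aD$ and $\cB=\cE+b_0$. The operators $r^2$, $O_L$,
$\cB+1$ span $sl(2,\R)$, with Casimir operator
\begin{equation}
C=\cB^2-r^2O_L .
\end{equation}
The Calogero polynomials of degree $k$ are the symmetric homogeneous
polynomials $P_k$ with $O_LP_k=0$. They form a space $\cH_k$, on which
$C=b_k^2$. Its dimension is the number of solutions of
$3m_3+4m_4+\dots+Nm_N=k$ in nonnegative integers. (For $N\le3$ there is no
degeneracy.)

Gonera, Kosi\'nski, Majewski and Ma\'slanka \cite{GKMM} wrote Calogero's wave
functions as
\begin{equation}\label{GKMM}
\varphi_{nk}=e^{-O_L/4\omega}\,(r^{2n}P_k)
\end{equation}
and identified the discrete series representation attached to each $P_k$. In
their formula $P_k$ is an arbitrary element of $\cH_k$. They pointed out that
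$sl(2,\R)$ cannot say more, because the operators which would classify the
$P_k$ commute with it.

Explicit, in general nonorthogonal, bases of $\cH_k$ are given in
\cite{vD,FLP}. In a related problem of type $B$, Dunkl \cite{Dun} traced the
lack of an orthogonal basis to the noncommutativity of the natural integrals.
The algebra of operators commuting with $sl(2,\R)$ is described in
\cite{FH,CDM}. Correa and Lechtenfeld \cite{CL} worked it out for $N=4$, with
generators of orders four and six besides $C$. For general $N$, finding $N-2$
independent commuting integrals is stated as an open problem in \cite{FH,CL}.
To our knowledge, no commuting set of differential operators has been shown to
separate the Calogero polynomials for general $N$. Irreducibility of the whole
algebra on $\cH_k$ does not settle this: two hermitian matrices can generate
the full matrix algebra although all their real linear combinations are
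degenerate \cite{Laf}.

Here we prove that one operator is enough. Write $f_j=(\ad O_L)^jf$ for the
iterated commutators with $O_L$.

First, let $X=s_4+\sigma r^4$ and $Y=s_3$, and for real $\sigma,\tau$ define
\begin{equation}\label{Q}
Q=\frac1{384}\sum_{j=0}^4(-1)^jX_{4-j}X_j
 +\frac{\tau}{48}\sum_{j=0}^3(-1)^jY_{3-j}\,[C,Y_j].
\end{equation}
This is a self--adjoint operator of order four commuting with $sl(2,\R)$. We
show in Sections \ref{s3} and \ref{s4} that \emph{if $a,\sigma,\tau$ are
algebraically independent over $\QQ$, then $Q$ has simple spectrum on every
$\cH_k$}. The order does not depend on $N$, and we show in Section \ref{s2}
that it cannot be lowered.

Second, in Section \ref{s5} we construct, \emph{for every $a\ge0$, a
self--adjoint operator $M$ of order at most $N(N-1)+2$ which commutes with
$sl(2,\R)$ and has simple spectrum on every $\cH_k$}.

As a result \eqref{GKMM} becomes an orthogonal basis, completely labelled by
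three commuting operators for any number of particles (Section \ref{s6}). We do
not obtain the eigenvalues in closed form, nor $N-2$ independent commuting
integrals. Whether order four suffices at algebraic couplings is left open.

\section{Invariants of $sl(2,\R)$}\label{s2}

We use the following standard facts \cite{DX,Ros}. Let $K_{il}$ exchange $x_i$
and $x_l$. The Dunkl operators
\[
T_i=\nabla_i+a\sum_{l\ne i}\frac{1-K_{il}}{x_i-x_l},\qquad
\nabla_i=\frac\p{\p x_i}-\frac1N\sum_l\frac\p{\p x_l},
\]
commute. The operator $\sum_iT_i^2$ extends $O_L$ to all polynomials on $V$,
and we keep the same symbol for it. One has
\begin{equation}\label{rel}
[O_L,x_i]=2T_i,\qquad[r^2,T_i]=-2x_i,\qquad[O_L,r^2]=4(\cB+1).
\end{equation}
The form $\langle f,g\rangle=(f(T)g)(0)$ is a scalar product on real
polynomials, and $x_i^*=T_i$. A homogeneous polynomial of degree $k$ has a
unique, orthogonal decomposition
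\begin{equation}\label{dec}
f=\sum_lr^{2l}h_l,\qquad O_Lh_l=0,\qquad\deg h_l=k-2l,
\end{equation}
and $C$ multiplies the $l$--th term by $b_{k-2l}^2$. We write $\Pi f=h_0$.

Call an element $X$ of the algebra generated by the $x_i$ and $T_i$
\emph{primary of degree $d$} if it commutes with $r^2$ and raises degrees by
$d\ge0$. By \eqref{rel} the adjoint action of $sl(2,\R)$ on this algebra is
locally finite. Hence
\begin{equation}\label{mult}
X_{d+1}=0,\qquad[r^2,X_j]=-4j(d-j+1)X_{j-1}.
\end{equation}
Two primary elements of the same degree can be coupled to a singlet:
\begin{equation}\label{pair}
(X,Y)=\sum_{j=0}^d\frac{(-1)^j(d-j)!}{4^j\,j!\,d!}\;X_j^*Y_j .
\end{equation}
This is the classical transvectant. Angular integrals were built from
$sl(2,\R)$ multiplets in this way in \cite{HLNS}.

The adjoint of \eqref{mult} reads $[O_L,X_j^*]=4j(d-j+1)X_{j-1}^*$, so the
terms of $[O_L,(X,Y)]$ cancel in pairs. Since $(X,Y)^*=(Y,X)$, the operator
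$(X,Y)$ also commutes with $r^2$, and thus with $\cE$ and $C$. It follows that
$(X,YC)=(XC,Y)$, while $(X,CY)=(CX,Y)$ because $C^*=C$. Therefore
\begin{equation}\label{adC}
(X,[C,Y])=([C,X],Y).
\end{equation}
If $X$ and $Y$ are both symmetric or both antisymmetric under permutations,
$(X,Y)$ acts on symmetric functions as a differential operator.

A homogeneous polynomial $f$ of degree $d$ is primary. Eq.~\eqref{rel} gives
Heckman's formula \cite{Hec}
\begin{equation}\label{Hec}
f_d=2^dd!\,f(T).
\end{equation}
Starting from it, and using $f_j^*=-[r^2,f_{j-1}^*]$ and \eqref{mult}, one
finds
\[
(f,Y)=\frac1{2^dd!}\sum_j(-1)^jf_{d-j}Y_j .
\]
The operator \eqref{Q} is therefore $(X,X)+\tau(Y,[C,Y])$. It commutes with
$sl(2,\R)$, and $Q^*=Q$ by \eqref{adC}. Its order is at most four, because
$f_j$ has order at most $j$ and $C$ has order two.

As coordinates we take the coefficients of
\[
\chi(z)=\prod_i(z-x_i)=z^N+u_2z^{N-2}+\dots+u_N,
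\]
and we put $\p_j=\p/\p u_j$. The symmetric polynomials form the ring
$\Lambda=\R[u_2,\dots,u_N]$, with $u_2=-r^2/2$. By \eqref{dec}, $\cH_k$ is
identified with the degree $k$ part $R_k$ of
\[
R=\Lambda/r^2\Lambda=\R[u_3,\dots,u_N].
\]
Under this identification an operator commuting with $sl(2,\R)$ goes over into
the operator which it induces on the quotient. In the monomial basis of $R_k$
the entries of $Q$ lie in $\QQ[a,\sigma,\tau]$.

Consider now any permutation invariant differential operator on $V$, with
rational coefficients and of order $l\le3$, which commutes with $O_L$ and
$r^2$. Its principal symbol is annihilated by $p\cdot\nabla_x$ and by
$x\cdot\nabla_p$. By the first condition it is a Killing tensor of flat space,
hence polynomial in $x$. It is therefore an $S_N\times SL(2)$ invariant
polynomial of total degree $2l$. By Weyl's theorem \cite{Wey} it is a
polynomial in the sums $\sum_ix_i^cp_i^{d-c}$, $d\ge2$, which for fixed $d$
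form a multiplet of spin $d/2$. The products of total degree $2$, $4$ or $6$
have the types
\[
(2);\qquad(4),\ (2,2);\qquad(6),\ (4,2),\ (3,3),\ (2,2,2).
\]
The symmetric square of spin $3/2$ and the symmetric cube of spin $1$ contain
only spins $1$ and $3$. So the only singlet occurs in $(2,2)$, and it is the
symbol of $C$. Thus every such operator is a linear combination of $1$ and $C$,
and is a scalar on $\cH_k$. Since $\dim\cH_{12}\ge2$, no operator of order
less than four can classify the Calogero polynomials.

\section{The strong coupling limit}\label{s3}

For large $a$ the model reduces to small oscillations about the classical
equilibrium, as in the freezing trick \cite{Pol}. We need an algebraic form of
this limit.

Put $\ep=1/a$. Call an operator on $\Lambda$ \emph{regular} if it is a finite
sum $A=\sum_{l\ge0}\ep^lA_l$, where $A_l$ is an $\ep$--independent
differential operator of order at most $l$ with coefficients in $\Lambda$.
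Call the polynomial $A_0$ the \emph{value} of $A$, and the vector field
$v=A_1-A_1(1)$ its \emph{field}. If $A$ and $A'$ are regular, so are
$\ep^{-1}[A,A']$ and $AA'$. The field of $AA'$ is $A_0v'+A_0'v$.

The operators $\ep^2O_L$ and $\ep\cB$ are regular, with values $0$ and $D$.
Hence $\ep^2C$ is regular, and so is $\hat f_j=\ep^jf_j$ for $f\in\Lambda$. It
follows that $\ep^4Q$ is regular. Our aim is to compute its field.

Since $\hat f_{j+1}=[\xi+\ep\nabla^2,\hat f_j]$, the value of $\hat f_j$ is
$\xi^jf$, and its field $v_j$ obeys
\begin{equation}\label{rec}
v_0=0,\qquad v_{j+1}=[\xi,v_j]+2\nabla(\xi^jf)\cdot\nabla .
\end{equation}
If $f$ has degree $d>0$, then $\ep^df(T)$ is regular by \eqref{Hec}, with value
zero. Denote its field by $\xi_f$, so that $v_d=2^dd!\,\xi_f$. By the product
rule, $\xi_{fg}=0$ when $f$ and $g$ both have positive degree.

Let $\chi_i=\chi/(z-x_i)$, and let primes denote $z$--derivatives. We have
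$T_i\chi=-\chi_i+\chi'/N$. The operator
$\sum_{l\ne i}(x_i-x_l)^{-1}(1-K_{il})$ annihilates $\chi'$ and sends $\chi_i$
to $\chi_i'$. As $\sum_i\chi_i=\chi'$, the coefficient of $a^{d-1}$ in
$s_d(T)\chi$ is
\begin{equation}\label{xid}
\xi_{s_d}\chi=-\chi^{(d)} .
\end{equation}
In particular $\xi\chi=-\chi''$. By Newton's identities $u_j+s_j/j$ is a sum
of products, whence
\begin{equation}\label{gamma}
\gamma_j:=\xi_{u_j}u_j=\frac{N!}{j\,(N-j)!}\ne0 .
\end{equation}

For vector fields we write $v\equiv v'$ if, for some constant $c$, the
coefficients of $v-v'-c\,\cE$ are divisible by $r^2$. Such fields differ on
$R_k$ by a scalar.

Take first $f=X$. From $\xi r^2=2N(N-1)$ and $\xi s_4=4(2N-3)r^2$ we see that
$\xi X$ is a multiple of $r^2$ and that
\begin{equation}\label{t1}
\xi^2X=-4t_1,\qquad t_1:=-2N(N-1)\big(2N-3+\sigma N(N-1)\big).
\end{equation}
The field of $\ep^4(X,X)$ is then
\begin{equation}\label{XX}
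\frac1{192}\big(Xv_4-(\xi X)v_3+(\xi^2X)v_2\big)
\equiv2s_4\,\xi_{s_4}-\frac{t_1}{48}\,v_2 .
\end{equation}
We have $\nabla(\xi X)\cdot\nabla\equiv0$ and
$[\xi,\nabla r^4\cdot\nabla]=[\xi,4r^2\cE]\equiv0$. So \eqref{rec} gives
$v_2\equiv8[\xi,w]$, where $w=\sum_ix_i^3\nabla_i$. Directly from the
definition of $\chi$,
\[
w\chi=L\chi,\qquad L=-z^3\p_z+Nz^2+r^2+\frac{s_3}N\p_z .
\]
There are no symmetric polynomials of degree one on $V$, so $\xi s_3=0$.
Using $\xi\chi=-\chi''$ we get
\[
[\xi,w]\chi=(\xi r^2)\chi+[\p_z^2,L]\chi
=\big(-6(z\p_z)^2+4Nz\p_z+2N^2\big)\chi ,
\]
that is, $[\xi,w]u_j=2j(4N-3j)u_j$. Hence
\begin{equation}\label{v2}
v_2\equiv-48\sum_jj^2u_j\p_j .
\end{equation}

Take next $f=Y$. By \eqref{mult}, the regular operator
$W_j=\ep^{j+1}[C,Y_j]$ equals
\[
W_j=(3-2j)\,\hat Y_j\,\ep(2\cB+3-2j)-r^2\hat Y_{j+1}
+4j(4-j)\,\hat Y_{j-1}\,\ep^2O_L .
\]
For $j\ge1$ the values of $\hat Y_j$ and $W_j$ vanish. The value of $W_0$ is
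$6Ds_3$, and the field of $W_3$ is $-6Dv_3$, where now $v_3=48\,\xi_{s_3}$.
Only $j=0$ and $j=3$ contribute to the field of
$\frac1{48}\sum_j(-1)^j\hat Y_{3-j}W_j$, which is therefore
\begin{equation}\label{YY}
12D\,s_3\,\xi_{s_3}.
\end{equation}

Modulo $r^2$ one has $s_3=-3u_3$ and $s_4=-4u_4$. Put $t_2=36D\tau$.
Eqs.~\eqref{xid} and \eqref{XX}--\eqref{YY} show that the field $v$ of
$\ep^4Q$ acts on $R$ by
\begin{equation}\label{field}
vu_j=(t_1j^2+cj)\,u_j+t_2\frac{(N-j+3)!}{(N-j)!}\,u_3u_{j-3}
+8\frac{(N-j+4)!}{(N-j)!}\,u_4u_{j-4}.
\end{equation}
Here $3\le j\le N$, $u_0=1$, $u_{-1}=u_1=u_2=0$, and $c$ does not depend on
$j$. From now on $t_1,t_2$ replace $\sigma,\tau$ as the free parameters.

\section{The spectrum of the fourth order operator}\label{s4}

The field \eqref{field} is still degenerate when $N$ is large. We show that the
next order in $1/a$ removes all the remaining degeneracy.

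Write $\ep^4Q=\sum_l\ep^lA_l$. As $Q$ preserves degrees, $A_0$ and $A_1(1)$
are constants, and every term $u^\alpha\p^\beta$ of $A_l$ obeys
\begin{equation}\label{deg0}
\sum_jj\alpha_j=\sum_jj\beta_j .
\end{equation}
Put $\ep=\eta^2$ and $|m|=\sum_jm_j$, and define $Uu^m=\eta^{|m|}u^m$. Let
\[
\tilde Q=U\big(\ep^3Q-\ep^{-1}A_0-A_1(1)\big)U^{-1}.
\]
A term $u^\alpha\p^\beta$ of $A_l$ enters $\tilde Q$ with the power
$2l-2+|\alpha|-|\beta|$ of $\eta$. Since $|\beta|\le l$, this power exceeds
$|\alpha|+|\beta|-2$ by a nonnegative even number. Together with \eqref{deg0}
this gives $\tilde Q=Q_0+\eta Q_1+\eta^2Q_2+O(\eta^3)$, where
\begin{gather}
Q_0=\sum_j\lambda_ju_j\p_j,\qquad
Q_1=\sum_{i\le j}(g_{ij}I_{ij}+h_{ij}J_{ij}),\label{Q01}\\
I_{ij}=u_iu_j\p_{i+j},\qquad J_{ij}=u_{i+j}\p_i\p_j\qquad(i+j\le N),\nonumber
\end{gather}
and $Q_2$ has only terms with $|\alpha|+|\beta|\le4$. All coefficients are
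polynomials in $t_1,t_2$. To pass from $\Lambda$ to $R$ one drops the terms
containing the index $2$.

The $\lambda_j$ and $g_{ij}$ come from $A_1$, so for $i,j\ge3$ they can be read
off from \eqref{field}. With $c_3=N!/(N-3)!$ and $c_4=8\,N!/(N-4)!$,
\begin{align}
\lambda_j&=t_1j^2+cj+c_3t_2\delta_{j3}+c_4\delta_{j4},\label{lam}\\
\Omega_{ij}&:=\lambda_i+\lambda_j-\lambda_{i+j}
=-2ij\,t_1+c_3t_2(\delta_{i3}+\delta_{j3})+c_4(\delta_{i4}+\delta_{j4}).
\nonumber
\end{align}
For $i\ge5$ we have $g_{ij}=0$. For $i=3,4$ the coefficient $g_{ij}$ is a
nonzero polynomial in $t_2$ alone. The lines $\Omega_{ij}=0$ for the pairs
$(3,3)$, $(3,4)$, $(4,4)$, $(3,j)$, $(4,j)$, with $j\ge5$, are respectively
\begin{equation}\label{lines}
t_1=\frac{c_3t_2}9,\quad\frac{c_3t_2+c_4}{24},\quad\frac{c_4}{16},\quad
\frac{c_3t_2}{6j},\quad\frac{c_4}{8j}.
\end{equation}
They are all distinct, and $t_2$ is a free coordinate on each of them.

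We shall need $h_{ij}$ only on the line $\Omega_{ij}=0$, where it is fixed by
self--adjointness. Apply the same power counting to the regular operator
$\ep^ju_j(T)$, whose value is zero. Conjugation by $U$ gives a term
$\ep^lu^\alpha\p^\beta$ the power $2l+|\alpha|-|\beta|\ge l+|\alpha|$ of
$\eta$. So
\[
\eta^{-1}\,U\ep^ju_j(T)U^{-1}=\gamma_j\p_j+O(\eta).
\]
Hence, for monomials of degree $k$ in $\Lambda$, the symmetric matrix
\[
G_{mm'}=\ep^k\eta^{-|m|-|m'|}\langle u^m,u^{m'}\rangle
\]
has the form $G_0+\eta G_1+O(\eta^2)$, where $G_0$ is diagonal with entries
$\prod_j\gamma_j^{m_j}m_j!$. Since $Q^*=Q$, the matrix $G\tilde Q$ is
symmetric, and so is its first order part $G_0Q_1+G_1Q_0$. Compare the two
entries connecting $u_iu_j$ and $u_{i+j}$. When $\Omega_{ij}=0$ the
contributions of $G_1Q_0$ are equal, and we are left with
\begin{equation}\label{hg}
\gamma_{i+j}\,h_{ij}=\gamma_i\gamma_j\,g_{ij}\qquad\text{if }\Omega_{ij}=0 .
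\end{equation}
By \eqref{gamma}, for $i=3,4$ the product $g_{ij}h_{ij}$ does not vanish
identically on the line $\Omega_{ij}=0$.

Now work on $R_k$ and remove $Q_1$ by the usual normal form transformation
\cite{SW}. The operator
$S=\sum_{3\le i\le j}(g_{ij}I_{ij}-h_{ij}J_{ij})/\Omega_{ij}$ satisfies
$[Q_0,S]=Q_1$, so
\begin{equation}\label{nf}
e^{\eta S}\tilde Qe^{-\eta S}=Q_0+\eta^2\bar Q+O(\eta^3),\qquad
\bar Q=Q_2+\tfrac12[S,Q_1].
\end{equation}
The terms of $\bar Q$ again satisfy \eqref{deg0} and $|\alpha|+|\beta|\le4$.
Suppose that such a term commutes with $Q_0$ for all $t_1,t_2$. By \eqref{lam}
it obeys $\sum_jj^2\alpha_j=\sum_jj^2\beta_j$. This forces $\alpha=\beta$.
Indeed, the square of a sum of two or three positive numbers exceeds the sum of
their squares, and two pairs of numbers with equal sums and equal sums of
squares coincide. Thus, for generic $t_1,t_2$, the block of $\bar Q$ in each
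eigenspace of $Q_0$ is diagonal in the monomial basis.

The only diagonal commutators in $[S,Q_1]$ are the $[I_{ij},J_{ij}]$. The
diagonal entry of $\bar Q$ at $u^m$ is therefore
\begin{equation}\label{kappa}
\kappa(m)=(Q_2)_{mm}+\sum_{i=3,4}\ \sum_{j=i}^{N-i}
\frac{g_{ij}h_{ij}}{\Omega_{ij}}\,\rho_{ij}(m),
\end{equation}
where $[I_{ij},J_{ij}]u^m=\rho_{ij}(m)u^m$, that is,
\begin{equation}\label{rho}
\begin{aligned}
\rho_{ij}(m)&=m_im_j-(m_i+m_j+1)\,m_{i+j}\qquad(i<j),\\
\rho_{ii}(m)&=m_i(m_i-1)-(4m_i+2)\,m_{2i}.
\end{aligned}
\end{equation}

For fixed $k$, the two functions $\sum_j\lambda_jm_j$ and $\kappa(m)$ of
$t_1,t_2$ determine $m$. By \eqref{lam} the first one gives $m_3$ and $m_4$. In
\eqref{kappa} the term $(Q_2)_{mm}$ is a polynomial, the lines \eqref{lines}
are distinct, and $g_{ij}h_{ij}$ does not vanish identically on its own line.
So the residues of $\kappa(m)$ give all the $\rho_{ij}(m)$ with $i=3,4$. The
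coefficient of $m_{i+j}$ in \eqref{rho} is never zero, hence $m_{i+j}$ is known
as soon as $m_i$ and $m_j$ are. The pairs $(3,3)$, $(3,4)$, $(4,4)$ yield
$m_6$, $m_7$, $m_8$, and the pairs $(3,6),(3,7),\dots$ then yield
$m_9,m_{10},\dots$, as long as the index does not exceed $N$. Finally, if
$N\ge5$, the number $m_5$ is fixed by $\sum_jjm_j=k$.

We can therefore choose generic real $t_1,t_2$ for which the finitely many
pairs $(\sum_j\lambda_jm_j,\kappa(m))$ are distinct. First order perturbation
theory for a diagonalizable matrix \cite[Ch.~II, \S2.3]{Kat}, applied to
\eqref{nf}, shows that the eigenvalues of $\tilde Q$ on $R_k$ are
\[
\sum_j\lambda_jm_j+\frac{\kappa(m)}a+o(1/a).
\]
They are distinct for large $a$.

We conclude that, for every $k$, the discriminant of the characteristic
polynomial of $Q$ on $\cH_k$ is a nonzero element of $\QQ[a,\sigma,\tau]$. If
$a,\sigma,\tau$ are algebraically independent, none of these discriminants
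vanishes, and $Q$ has simple spectrum on all the $\cH_k$. In particular this
holds for every transcendental $a>0$ and almost all $\sigma,\tau$. For fixed
algebraically independent $\sigma,\tau$, each degree $k$ excludes only finitely
many values of $a$.

\section{Arbitrary coupling}\label{s5}

Fix now any $a\ge0$. The vector field
\[
\theta=\sum_{j=3}^N2^{j/N}u_j\p_j
\]
has real simple spectrum on $R_k$, because its coefficients are linearly
independent over $\QQ$. It neither commutes with $O_L$ nor is self--adjoint,
but the pairing \eqref{pair} turns it into an operator with both properties.

Since $\p x_i/\p u_j=-x_i^{N-j}/\chi'(x_i)$, we have
$\Delta\theta=\sum_i\zeta_i\nabla_i$ with the polynomials
\[
\zeta_i=-\frac{\Delta}{\chi'(x_i)}\sum_{j=3}^N2^{j/N}u_j\,x_i^{N-j}
\]
of degree $D+1$. From $\theta r^2=0$ we get $\sum_i\zeta_ix_i=0$. So for real
$\mu$ the element
\[
Z=\sum_i\zeta_iT_i-\mu\Delta
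\]
is primary of degree $D$. It is antisymmetric, and it acts on symmetric
polynomials as $\Delta(\theta-\mu)$. For real $\nu$ define
\begin{equation}\label{M}
M=(Z,Z'),\qquad Z'=\prod_{l=1}^D\big(\ad C-(D-2l)(2\nu+D-2l)\big)\,Z .
\end{equation}
By Section \ref{s2}, $M$ is a differential operator commuting with
$sl(2,\R)$, and $M^*=M$.

To bound its order, regard $Z$ as a combination of words of length at most
$D+2$ in the $x_i$ and $T_i$. By \eqref{rel}, $\ad O_L$ does not increase the
length, and $\ad C$ increases it by at most two. The words of $M$ thus have
length at most $4D+4$, and half of their letters are $T$'s. The order of $M$ is
at most $2D+2=N(N-1)+2$.

Let us evaluate $M$ on $\cH_k$ at the special value $\nu=b_k$. For
$P\in\cH_k$ we have $Z_jP=O_L^jZP$, and likewise for $Z'$. In particular
$O_L^{D+1}ZP=0$, so the decomposition \eqref{dec} of $ZP$ has only terms with
$l\le D$. Hence
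\[
Z'P=\prod_{l=1}^D\big(C-(b_k+D-2l)^2\big)ZP=w_k\,\Pi ZP,\qquad
w_k=\prod_{l=1}^D4l(b_k+D-l)>0 .
\]
As $O_LZ'P=0$, only the term $j=0$ of \eqref{pair} contributes:
\[
\langle P',MP\rangle=w_k\langle\Pi ZP',\Pi ZP\rangle,\qquad P,P'\in\cH_k .
\]
The map $f\mapsto\Pi(\Delta f)$ is well defined on $R_k$. It is injective,
because $r^2$ and $\Delta$ are coprime. In an orthonormal basis of
$\cH_k\simeq R_k$ we therefore have
\begin{equation}\label{pencil}
M(\mu)=(\theta-\mu)^T\,\Gamma\,(\theta-\mu),
\end{equation}
where $\Gamma$ is a real positive definite matrix independent of $\mu$.

Suppose that the discriminant of $\det(y-M(\mu))$ with respect to $y$ vanishes
for all $\mu$. Then this determinant is divisible by $F^2$, where
$F(\mu,y)$ is an irreducible real polynomial, monic and of positive degree in
$y$. For all but finitely many real $\mu$ the roots of $F(\mu,\cdot)$ are
distinct. Each is a multiple eigenvalue of the real symmetric matrix $M(\mu)$,
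so all cofactors of $y-M(\mu)$ vanish at it. Division with remainder shows that
$F$ divides all these cofactors.

By \eqref{pencil} all eigenvalues of $M(\mu)$ tend to $+\infty$ as
$\mu\to+\infty$. So the polynomial $F(\mu,0)$ is not constant, and it has a
complex root $\mu_0$. All cofactors of $M(\mu_0)$ vanish, and its kernel has
dimension at least two. On the other hand,
$\det M(\mu)=\det\Gamma\,\det(\theta-\mu)^2$, so $\mu_0$ is an eigenvalue of
$\theta$ and is real. Positivity of $\Gamma$ then gives
$\ker M(\mu_0)=\ker(\theta-\mu_0)$, which is one--dimensional. This is a
contradiction.

Thus, for every $k$, the discriminant of $M$ on $\cH_k$ is a nonzero
polynomial in $\mu,\nu$, with coefficients in $\QQ(a,2^{1/N})$. We conclude
that $M$ has simple spectrum on all the $\cH_k$ whenever $\mu,\nu$ are
algebraically independent over $\QQ(a)$. For algebraic $a$, the case left out
in Section \ref{s4}, the Lindemann--Weierstrass theorem allows the choice
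$\mu=e$, $\nu=e^{\sqrt2}$.

\section{The Calogero and Calogero--Moser wave functions}\label{s6}

Let $P_{kq}\in\cH_k$ be the real eigenvector, with eigenvalue $q$, of the
operator $Q$ of Section \ref{s4}, normalized by
$\langle P_{kq},P_{kq}\rangle=1$. It is unique up to sign. For algebraic $a$,
read $M$ for $Q$ throughout this section. Eq.~\eqref{GKMM} becomes
\begin{equation}\label{phi}
\varphi_{nkq}=e^{-O_L/4\omega}(r^{2n}P_{kq})
=\frac{(-1)^nn!}{\omega^n}\,L_n^{b_k}(\omega r^2)\,P_{kq}.
\end{equation}
For homogeneous polynomials $f,g$ the Macdonald--Dunkl identity
\cite{DX,Ros} states that
\[
\int_V(e^{-O_L/4\omega}f)(e^{-O_L/4\omega}g)\,\Psi_0^2
=(2\omega)^{-\deg f}\langle f,g\rangle\int_V\Psi_0^2 .
\]
Together with $O_L(r^{2n}P_k)=4n(n+b_k)r^{2n-2}P_k$ it yields
\begin{equation}
\int_V\varphi_{nkq}\,\varphi_{n'k'q'}\,\Psi_0^2
=\delta_{nn'}\delta_{kk'}\delta_{qq'}\,
\frac{4^nn!\,(b_k+1)_n}{(2\omega)^{2n+k}}\int_V\Psi_0^2 .
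\end{equation}
The functions \eqref{phi} span $\Lambda$, which is dense in the symmetric part
of $L^2(V,\Psi_0^2)$. They form an orthogonal basis of common eigenvectors of
$\tilde H$, $C$ and $Q$, so these operators are essentially self--adjoint on
polynomials. The eigenvalues $\omega(2n+k)$, $b_k^2$ and $q$ determine the
state. Hence $\tilde H$, $C$, $Q$ are a complete set of commuting observables
for the relative motion.

Since $Q$ commutes with $r^2$ and $\cE$, it acts on the angles only. It
therefore also labels the scattering states \cite{Cal} of the Calogero--Moser
model, $\omega=0$:
\begin{equation}
\Psi_{pkq}=|\Delta|^a\,r^{-b_k}J_{b_k}(pr)\,P_{kq}.
\end{equation}
In both models a common eigenspace of $C$ and $Q$ consists of the radial
multiples of a single polynomial $P_{kq}$. It carries exactly one copy of the
representation $D^{(+)}$ with $j=(b_k-1)/2$ found in \cite{GKMM}.

\end{document}
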